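\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}[1]{\noindent{\it #1.}}
\newcommand{\done}{\hfill$\square$\medskip}
\def\half{\frac{1}{2}}

\begin{document}

\title{Is determinism compatible with Lorentz symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that no covariant deterministic theory reproduces all quantum networks, infinite ones included, unless some outcomes depend on choices made inside their future light cone. Faster-than-light influences are not restricted, and covariance is required only in distribution, so that the theory may use a random or state-dependent preferred foliation.

The dependence on the future is determined exactly. Let a network of entangled pairs be symmetric under a properly discontinuous group of Poincar\'e transformations, and let the model share this symmetry. In the worst case, the least probability with which a later choice must alter an earlier outcome is $0$ if the group is amenable and $\half$ if it is not. The proof shows that determinism forces a hidden time order.

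It is also shown that the impossibility holds with two settings per party and any nonzero amount of free will.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Quantum probabilities respect the symmetries of special relativity. Could the individual outcomes be predetermined without spoiling these symmetries? Gisin argued that they could not, and concluded that true randomness is here to stay \cite{GisinRealism,GisinCovariant}. He assumed that in every inertial frame the first outcome of a Bell test is independent of the second setting. Applied in two frames, this makes a deterministic model local, and Bell's theorem excludes it.

This assumption forbids every influence between spacelike separated events, which is much more than covariance in the usual sense \cite{Nikolic} (see \cite{Rutzinger} for a recent analysis of the argument). Related theorems also impose a condition in all frames at once, or forbid dependence on spacelike separated settings \cite{Hardy,Berndl,ConwayKochen,ColbeckRenner}. Later results allow such dependence but limit its speed \cite{Bancal,DelSanto} or its strength \cite{Vieira,Sengupta}.

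Without these limits determinism looks safe. In a Bell test a hidden fair coin can decide who is first. More ambitiously, D\"urr et al.\ proposed Bohmian theories whose preferred foliation is extracted covariantly from the quantum state \cite{Durr}, and others let the foliation vary from run to run \cite{Galvan,Drezet}. It is known that inertial frames carry no Lorentz invariant probability distribution, a fact exploited in \cite{BHS}. But this says nothing about models that use no frame, or that read it off the experiment.

Here we allow arbitrary spacelike influences, and we allow the model to be tailored to the whole experiment. We ask only that a symmetric experiment have a statistically symmetric model. We determine for which symmetry groups this is possible without influences into the absolute past, and how strong these influences must be otherwise.

Section \ref{symmetry} states the main theorem. Section \ref{order} derives a hidden time order from determinism, and section \ref{covariant} studies when this order can be symmetric, which completes the proof. Section \ref{freeWill} relaxes the freedom of choice and draws a consequence for finite experiments.

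\section{Determinism and symmetry}\label{symmetry}
For events of Minkowski space, $p<q$ means that $q-p$ is future timelike. A {\it network} consists of a countable set $V$ of events, the labs, and of independent sources. Each source sends finitely many maximally entangled qubit pairs to two labs in its future, and each lab is served by finitely many sources. Every bounded region meets only finitely many labs, sources and particle paths. Lab $p$ chooses a setting $x_p$, measures its qubits and gets an outcome $a_p$, both from finite sets. Quantum physics predicts a distribution $Q(a|x)$ whose marginal on any set $S$ of labs depends only on the settings $x_S$. Until section \ref{freeWill} the settings are independent and uniform.

In a deterministic theory $a_p=F_p(x,\lambda)$, where $\lambda$ is independent of the settings and $F_p$ may depend on all of them. Pick a finite set $S$ of labs and, as in \cite{GisinRealism}, count everything except $x_S$ as part of the state of the universe. This state fixes a table $T^S:x_S\mapsto a_S$. These random tables have two properties.
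\begin{itemize}
\item[(D1)] For each $x_S$, the law of $T^S(x_S)$ is $Q(\cdot|x_S)$.
\item[(D2)] Let $S\subset S'$. Inserting independent uniform settings for $S'\setminus S$ into $T^{S'}$, and discarding the outcomes there, gives a table with the law of $T^S$.
\end{itemize}
We call any family of laws satisfying (D1) and (D2) a {\it deterministic model}\footnote{For finite networks this is the usual notion. For infinite ones it includes every measurable $F(x,\lambda)$, so our impossibility results apply to those. Our existence results provide the tables; we do not claim that these always come from a single measurable function of infinitely many settings.}.

For $p\neq q$, the {\it influence} $I(p\leftarrow q)$ is the probability that $a_p$ changes when $x_q$ is drawn afresh and everything else is kept fixed. It is an averaged form of the direct causal influence of \cite{Chaves}, and by (D2) it can be computed in any $S$ containing $p$ and $q$. The {\it retrocausality} of a model is
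\beq
R=\sup_{p<q} I(p\leftarrow q),
\eeq
with $R=0$ if no two labs are timelike separated. Spacelike influences do not contribute to $R$.

Let $\Gamma$ be a group of Poincar\'e transformations preserving the orientations of space and time. Throughout, $\Gamma$ is {\it properly discontinuous}: for every bounded region $B$, only finitely many $\gamma\in\Gamma$ satisfy $\gamma B\cap B\neq\emptyset$. This ensures that the copies of a bounded apparatus do not pile up, and it makes $\Gamma$ discrete and countable. A network is {\it $\Gamma$-symmetric} if $\Gamma$ maps its labs and sources to identical labs and sources, so that $Q$ is invariant. A model is {\it invariant} if $T^{\gamma S}$ has the law of $T^S$ with each label $p$ replaced by $\gamma p$.

A covariant theory assigns the transformed model to the transformed experiment. It therefore assigns an invariant model to a symmetric network, whatever structure it uses internally.

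Recall that $\Gamma$ is {\it amenable} if each of its actions by homeomorphisms on a nonempty compact metric space preserves a probability measure. Finite groups and groups of translations are amenable. Non-abelian free groups are not, and Margulis proved that they can act properly discontinuously by isometries of $2+1$ dimensional Minkowski space \cite{Margulis,DDGS}. Pass to a subgroup of finite index that preserves the orientations, and let it act trivially on the third space coordinate. This gives a non-amenable $\Gamma$ of the kind considered here.

\stat{Theorem 1}{(a) If $\Gamma$ is amenable, every $\Gamma$-symmetric network has an invariant deterministic model with $R=0$.

(b) For any $\Gamma$, every $\Gamma$-symmetric network has an invariant deterministic model with $R\le\half$.

(c) If $\Gamma$ is not amenable, then for every $\delta>0$ there is a $\Gamma$-symmetric network all of whose invariant deterministic models have $R>\half-\delta$.}

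The model in (b) treats the labs in a completely random order. Hence, as measured by $R$, {\bf a covariant deterministic theory can do no better than to ignore the direction of time.}

\section{Who is first?}\label{order}
The familiar way to make quantum correlations deterministic is to line up the labs and let each outcome depend on the earlier settings. Other fixed patterns of dependence were studied in \cite{Jones,Hierarchy}. A general model need not follow any pattern, since the settings that matter for an outcome may vary with $\lambda$ and with the settings themselves. We now show that this generality brings no advantage.

\stat{Theorem 2}{Let $W$ be a countable set of events on which $\Gamma$ acts freely, and let numbers $c(p,q)$ be given for $p\ne q$ in $W$. The following are equivalent.

(i) Every $\Gamma$-symmetric network with labs in $W$ has an invariant deterministic model with $I(p\leftarrow q)\le c(p,q)$ for all its labs $p\neq q$.

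(ii) There is a random linear order $\prec$ on $W$, with $\Gamma$-invariant law, such that $\Pr(q\prec p)\le c(p,q)$ for all $p\ne q$.

The implication (ii)$\Rightarrow$(i) holds also if the action is not free.}

For trivial $\Gamma$ and finite $W$, this says that a matrix of influences suffices for all networks exactly when it dominates a point of the linear ordering polytope.

\medskip
\pf{Proof of (ii)$\Rightarrow$(i)} Fix a finite $S$. Draw $\prec$ and, independently, the settings outside $S$. The labs $q_1\prec\dots\prec q_s$ of $S$ cut $V$ into consecutive blocks $V_0,\dots,V_s$, where $V_j$ begins with $q_j$ for $j\ge1$. Draw the outcomes in $V_0$ from $Q$. Then, for $j=1,\dots,s$ and for each value of $(x_{q_1},\dots,x_{q_j})$, draw the outcomes in $V_j$ from $Q$ conditioned on the outcomes already drawn in the earlier blocks for $(x_{q_1},\dots,x_{q_{j-1}})$. Use independent randomness for different draws. No-signaling makes this well defined, and along each branch $x_S$ the outcomes have law $Q$. Their restriction to $S$ defines $T^S(x_S)$, and (D1) holds.

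Fixing $x_{q_j}$ removes the branching at step $j$. The draws in $V_{j-1}$ and $V_j$ then merge into one draw in $V_{j-1}\cup V_j$, which is the construction for $S\setminus\{q_j\}$. This gives (D2). The model is invariant because its laws are determined by $Q$ and the law of $\prec$. If $p\prec q$ are in $S$, then $a_p$ does not depend on $x_q$. Hence $I(p\leftarrow q)\le\Pr(q\prec p)$. \done

For the converse we need a Bell test that stays nonlocal whichever two inputs each party uses.

\stat{Lemma 1}{For any two finite input sets and any $\epsilon>0$ there is a two-party test on finitely many maximally entangled pairs, with inputs $u,v$, outputs $\alpha,\beta$ and a pass condition on $(u,v,\alpha,\beta)$, such that:

(1) for all inputs, it is passed with probability at least $1-\epsilon$;

(2) if $u_0\neq u_1$ and $v_0\neq v_1$, there are no $\alpha_0,\alpha_1,\beta_0,\beta_1$ for which all four $(u_s,v_t,\alpha_s,\beta_t)$ pass.}

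\pf{Proof} Reserve a block of $M$ pairs for each possible input pair $(\bar u,\bar v)$. On every pair of this block make the CHSH measurements \cite{CHSH} with the input bits $[u=\bar u]$ and $[v=\bar v]$, where $[\cdot]$ is the indicator. A pair wins if the parity of its two outputs equals the product of these bits. The pairs win independently with probability $\cos^2(\pi/8)>3/4$. The test is passed if more than $3/4$ of the pairs win in every block, so (1) holds for large $M$. In the situation of (2), the block $(u_1,v_1)$ has the input bits $s,t$. Each of its pairs wins in at most three of the four cases, so the four winning fractions cannot all exceed $3/4$. \done

The impossibility proofs use nothing else about quantum physics. They therefore tolerate white noise on the pairs, at any visibility above $1/\sqrt2$.

\medskip
\pf{Proof of (i)$\Rightarrow$(ii)} The idea is to use outcomes as inputs of further Bell tests. Fix a finite $S\subset W$ and $0<\epsilon<1$. Choose an integer $L\ge|S|^2/\epsilon$, define $\theta_0<\dots<\theta_L$ by
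\beq\label{theta}
\theta_L=\epsilon,\qquad 2\theta_{\ell-1}=(\epsilon\,\theta_\ell^2)^4,
\eeq
and choose an integer $m>1/\theta_0$.

{\it The network.} The set of labs is $V=\Gamma S$. The links are the ordered pairs $(\gamma p,\gamma p')$ with $p\neq p'$ in $S$. Each lab has $m$ settings and keeps a record, initially $a^0_p=x_p$. In round $\ell=1,\dots,L$, the two ends of each link run the test of Lemma 1 on fresh pairs, with their records $a^{\ell-1}$ as inputs. The record $a_p^\ell$ consists of $a_p^{\ell-1}$ and all outputs obtained by $p$ in round $\ell$. The outcome is $a_p=a^L_p$. No lab communicates with another, so all rounds together form one local measurement.

The links form finitely many free orbits, and each lab belongs to finitely many links. For one link in each orbit, put a source at a generic event in the common past of its ends, and copy it by $\Gamma$. By proper discontinuity this is a $\Gamma$-symmetric network. Take the model provided by (i).

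{\it A random relation.} Given a table and the actual settings, let $h_\ell(p,q)$ be the fraction of the $m$ values of $x_q$ that leave $a^\ell_p$ at its actual value. By (D2), the joint law of finitely many of these variables is the same in every table containing their labs. They therefore form a random field on $V\times V$, with $\Gamma$-invariant law. Since records grow and contain the setting,
\beq
h_\ell(p,q)\le h_{\ell-1}(p,q),\qquad h_\ell(p,p)=1/m .
\eeq
Write $p\lhd_\ell q$ if $h_\ell(p,q)\ge\theta_\ell$. These relations are irreflexive and shrink as $\ell$ grows. For $p\ne q$ we have $\E\,h_L(p,q)=1-I(p\leftarrow q)$, so for every $\ell$
\beq\label{often}
\Pr(p\lhd_\ell q)\ge\Pr\big(h_L(p,q)\ge\epsilon\big)\ge1-c(p,q)-\epsilon .
\eeq

{\it Crossed influences are rare.} We claim that for any $p,q,p',q'\in S$, not necessarily distinct, and $\ell\ge1$, the event
\beq\label{crossed}
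\begin{gathered}
p\lhd_\ell q,\qquad p'\lhd_\ell q',\\
\text{not }p\lhd_{\ell-1}q',\qquad \text{not }p'\lhd_{\ell-1}q
\end{gathered}
\eeq
has probability at most $2\epsilon$.

The event is empty if $p=p'$ or $q=q'$. Otherwise fix $T^S$ and all settings except $y=x_q$ and $z=x_{q'}$. Write $A(y,z)=a_p^\ell$ and $B(y,z)=a_{p'}^\ell$, and let $A^-,B^-$ be the records of round $\ell-1$ that they contain. Let $G$ be the set of $(y,z)$ at which (\ref{crossed}) holds and the test of round $\ell$ on the link $(p,p')$ is passed. Let $g=|G|/m^2$. For values $y_0,z_0$, let $G^*$ be the subset of $G$ on which
\beq
A(y,z)=A(y_0,z),\qquad B(y,z)=B(y,z_0).
\eeq
For independent uniform $y_0,z_0$, each point of $G$ lies in $G^*$ with probability $h_\ell(p,q)h_\ell(p',q')\ge\theta_\ell^2$. So we can fix $y_0,z_0$ such that $G^*$ has density at least $\theta_\ell^2g$.

Draw $y,y',z,z'$ independently and uniformly. By two applications of the Cauchy--Schwarz inequality, all corners of $\{y,y'\}\times\{z,z'\}$ lie in $G^*$ with probability at least $(\theta_\ell^2g)^4$. On $G^*$ the record $A$ depends only on $z$, the record $B$ depends only on $y$, and the test is passed. By Lemma 1(2), such corners must satisfy
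\beq
A^-(y,z')=A^-(y,z)\ \text{ or }\ B^-(y',z)=B^-(y,z).
\eeq
Given $(y,z)\in G$, these two events have probabilities $h_{\ell-1}(p,q')$ and $h_{\ell-1}(p',q)$, both below $\theta_{\ell-1}$. Hence $(\theta_\ell^2g)^4\le2\theta_{\ell-1}$, which by (\ref{theta}) means $g\le\epsilon$. Average over what was fixed and add the probability that the test fails, which is at most $\epsilon$. This proves the claim.

{\it The order.} Each pair in $S\times S$ drops out of the relations $\lhd_\ell$ at most once. So for some $\ell$ the expected number of such pairs that are in $\lhd_{\ell-1}$ but not in $\lhd_\ell$ is at most $|S|^2/L\le\epsilon$. Let $\lhd$ be this $\lhd_\ell$, regarded as a relation on $W$. For each $p,q,p',q'\in S$, the implication
\beq\label{interval}
p\lhd q\ \text{and}\ p'\lhd q'\ \Longrightarrow\ p\lhd q'\ \text{or}\ p'\lhd q
\eeq
fails with probability at most $3\epsilon$.

Let $S$ increase to $W$ and let $\epsilon\to0$. The space $\{0,1\}^{W\times W}$ is compact and metrizable, so the laws of $\lhd$ converge weakly along a subsequence. The limit is an invariant random relation that is almost surely irreflexive and satisfies (\ref{interval}) everywhere, that is, an interval order \cite{Fishburn}. By (\ref{often}) it obeys $\Pr(p\lhd q)\ge1-c(p,q)$.

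By (\ref{interval}), the sets $C(q)=\{p:p\lhd q\}$ are totally ordered by inclusion. Put $p\prec q$ if $C(p)\subsetneq C(q)$, and break ties with independent uniform labels in $[0,1]$. This linear order has an invariant law. If $p\lhd q$, then $p\in C(q)\setminus C(p)$ and hence $p\prec q$. Therefore $\Pr(q\prec p)\le c(p,q)$. \done

In summary, {\bf a hidden time order need not be assumed: it follows from determinism.}

\section{Can the hidden order be covariant?}\label{covariant}
Parts (a) and (b) of Theorem 1 are now immediate. The linear orders on $V$ that extend $<$ form a nonempty compact space on which $\Gamma$ acts. If $\Gamma$ is amenable, this space carries an invariant probability measure, and Theorem 2 gives $R=0$. For any $\Gamma$, ordering the labs by independent uniform labels gives $R\le\half$.

The extension of invariant orders by amenability is known \cite{AMR}. It is also known that every non-amenable group carries some invariant partial order with no invariant random linear extension \cite{GLM,Alpeev}. For (c) we need such a statement for the causal order itself, with the best constant. We start with the geometry.

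\stat{Lemma 2}{Let $\Gamma$ be non-amenable and $k\ge1$. There are elements $g_i\in\Gamma$ and events $p_i,q_i$, for $i=\pm1,\dots,\pm k$, with
\beq\label{crown}
g_{-i}=g_i^{-1},\quad q_i=g_i\,p_{-i},\quad p_i<q_j\ \text{ for all } i\ne j .
\eeq
The $p_i$ have trivial stabilizers and lie in distinct orbits.}

Note that $g_i$ maps the pair $(p_{-i},q_{-i})$ to the reversed pair $(q_i,p_i)$.

\medskip
\pf{Proof} The Lorentz parts of $\Gamma$ act on hyperbolic 3-space, the future unit timelike vectors, and on its boundary, the future null rays. Suppose they have a finite orbit there. Then a subgroup of finite index in $\Gamma$ is a discrete subgroup of $\mathbb{R}^4\rtimes H$, where $H$ is the stabilizer of a timelike vector, which is compact, or of a null ray, which is solvable. These Lie groups are amenable, hence so are their discrete subgroups, and so would be $\Gamma$.

Thus there is no finite orbit. A group of M\"obius transformations with this property contains infinitely many loxodromic elements, no two of which share a fixed point (Theorem 5.1.3 of \cite{Beardon}). Take $g_1,\dots,g_k\in\Gamma$ with such Lorentz parts, set $g_{-i}=g_i^{-1}$, and write $g_i(\xi)=\Lambda_i\xi+b_i$. There are $2k$ pairwise non-parallel future null vectors $n_i$, and numbers $\mu_i=\mu_{-i}>1$, with
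\beq
\Lambda_in_i=\mu_in_i,\qquad\Lambda_in_{-i}=\mu_i^{-1}n_{-i}.
\eeq
The vectors $v_i=n_i-\mu_i^{-1}n_{-i}$ satisfy $\Lambda_iv_{-i}=-v_i$. For $i\ne j$ the vector $n_i+n_j$ is future timelike. After replacing the $g_i$ by high powers, so is $v_i+v_j$. Put $p_i=-tv_i$ and $q_i=g_ip_{-i}=tv_i+b_i$. For large $t$, all $q_j-p_i=t(v_i+v_j)+b_j$ with $i\neq j$ are future timelike. These conditions are open and $\Gamma$ is countable, so a small generic displacement of the $p_i$ gives the last assertion. \done

\stat{Lemma 3}{Let $W=\bigcup_i\Gamma p_i$, with the $p_i$ of Lemma 2. Every random linear order on $W$ with $\Gamma$-invariant law satisfies
\beq
r:=\sup_{p<q}\Pr(q\prec p)\ge\half-\frac1k .
\eeq}

\pf{Proof} We construct a random walk that drifts into the causal past but has no drift in the order $\prec$. Let $i_t$, $t\in\mathbb Z$, be independent uniform indices, independent of $\prec$. Let $Z_0$ be the identity, let $Z_t=Z_{t-1}g_{i_t}$ for all $t$, and put
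\beq
e_t=Z_{t-1}\,p_{i_t},\qquad f_t=Z_t\,p_{-i_t}.
\eeq

If $i_{t+1}\neq-i_t$, then (\ref{crown}) gives $e_{t+1}<Z_tq_{-i_t}=e_t$. For any $t\ge1$, cancel adjacent opposite indices in $i_1\dots i_{t-1}$ as long as possible; this does not change $Z_{t-1}$. Now put $i_0$ in front and $i_t$ at the end. Each creates a new cancellation with probability at most $1/2k$. If neither does, the one-step inequality applies along the whole word. Hence $\Pr(e_t<e_0)\ge1-1/k$. As the walk is independent of $\prec$,
\beq\label{drift}
\Pr(e_t\prec e_0)\ge(1-r)(1-1/k)\ge1-r-1/k .
\eeq

Two invertible maps preserve the joint law of the order and the indices. The shift $\sigma$ replaces $i_t$ by $i_{t+1}$ and transports the order by $g_{i_1}^{-1}$. It turns $[e_t\prec w]$ into $[e_{t+1}\prec g_{i_1}w]$, and likewise for $f_t$, and it turns $[e_t\prec f_s]$ into $[e_{t+1}\prec f_{s+1}]$. The reversal $\tau$ replaces $i_t$ by $-i_{1-t}$ and keeps the order. It exchanges $e_t$ and $f_{1-t}$. Therefore
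\beq\label{nodrift}
\Pr(e_t\prec f_0)=\Pr(f_{1-t}\prec e_1)=\Pr(f_0\prec e_t)\le\half ,
\eeq
where the inequality holds because the first and third events are disjoint.

To compare (\ref{drift}) with (\ref{nodrift}), consider
\beq
\Phi_n(w)=\frac1n\sum_{t=1}^n[e_t\prec w],\qquad w\in W .
\eeq
Give the points of $W$ positive summable weights. Then $(\Phi_n)$ is bounded in $L^2$ of the product of the probability space with $W$. By weak compactness and Mazur's lemma, there are finite convex combinations of $\{\Phi_n:n\ge j\}$, with non-random coefficients, that converge in norm as $j\to\infty$. Along a subsequence they converge almost surely, for every $w$, to a limit $\Phi(w)$. Let $\Psi=\Phi\circ\tau$. Both functions are non-decreasing along $\prec$. Shifting the range of summation by one changes $\Phi_n$ by at most $1/n$. So $\sigma$ turns $\Phi(w)$ and $\Psi(w)$ into $\Phi(g_{i_1}w)$ and $\Psi(g_{i_1}w)$.

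We show that $\Phi=\Psi$, using the double ergodicity argument for random walks \cite{Kaimanovich}. For rational $\theta$, the event
\beq
\mathcal A=\{\Phi(w)>\theta\ge\Psi(w)\text{ for some }w\}
\eeq
is $\sigma$-invariant up to null sets. Approximate it by an event that involves only $\prec$ and the $i_t$ with $-s<t\le s$, and shift by $s$ steps in either direction. This shows that, up to null sets, $\mathcal A$ is determined by $\prec$ and $(i_t)_{t\ge1}$, and also by $\prec$ and $(i_t)_{t\le0}$. Given $\prec$, it is thus independent of itself, so its conditional probability is $0$ or $1$.

The event $\tau\mathcal A$, in which $\Phi$ and $\Psi$ are exchanged, has the same conditional probability. The two events are disjoint, because $\{\Phi>\theta\}$ and $\{\Psi>\theta\}$ are upper sets of a linear order, so that one contains the other. Hence both events are null. This holds for all rational $\theta$, so $\Phi=\Psi$ almost surely.

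Using $\tau$, then this identity, then $\sigma$, we get
\beq
\E\,\Phi(e_0)=\E\,\Psi(f_1)=\E\,\Phi(f_1)=\E\,\Phi(f_0).
\eeq
By bounded convergence, (\ref{drift}) makes the left side at least $1-r-1/k$, and (\ref{nodrift}) makes the right side at most $\half$. \done

\pf{Proof of Theorem 1(c)} Take $k>1/\delta$ and $W$ as in Lemma 3. Put $c(p,q)=\half-\delta$ if $p<q$, and $c(p,q)=1$ otherwise. By Lemma 3, statement (ii) of Theorem 2 is false, and hence so is (i). Thus there is a $\Gamma$-symmetric network for which every invariant model has $I(p\leftarrow q)>\half-\delta$ for some $p<q$. \done

In summary, the price of symmetric determinism is either $0$ or $\half$, and amenability decides which.

\section{How much free will is needed?}\label{freeWill}
So far the choices were perfectly free. A lack of one bit of free will already allows a local model of the singlet \cite{GisinRealism,BarrettGisin}, whereas other tests reveal nonlocality with arbitrarily little freedom \cite{Putz}. We show that the impossibility of covariant determinism is of the second kind, using an explicit network with two rounds.

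Let the settings be bits, let $a_p=F_p(x,\lambda)$, and let $x$ and $\lambda$ be correlated. We still require that the outcomes have law $Q$ given $x$. The model has {\it freedom $\eta$} if each $x_p$ takes either value with probability at least $\eta$, given $\lambda$ and all other settings. In the spirit of \cite{GisinRealism}, every lab may then lack $\log_2(2-2\eta)$ of its single bit of free will. The model is invariant if $\Gamma$ preserves the joint law of $x$ and of the outcomes for $x$ and for its finite modifications.

\stat{Theorem 3}{Let $\Gamma$ be non-amenable and $0<\eta\le\half$. There is a $\Gamma$-symmetric network with two settings per lab such that, in every invariant deterministic model with freedom $\eta$, there are labs $p<q$ for which flipping $x_q$ changes $a_p$ with probability greater than $\eta^3/16$.}

For $\eta=0$ there is no obstruction, since $\lambda$ can simply list all settings and outcomes.

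\medskip
\pf{Proof} Take $k\ge8/\eta^2$ and $\epsilon\le\eta^4/32$, and use the labs $\gamma p_i$ of Lemma 2. By (\ref{crown}), they split into disjoint couples $\{\gamma p_i,\gamma q_i\}$. In round 1 each couple runs the test of Lemma 1 with the settings as inputs, which gives records $a^1_p$. In round 2, for all $\gamma$ and $i<j$, the labs $\gamma p_i$ and $\gamma p_j$ run the test with these records as inputs. The outcome $a_p$ is the complete record.

Freedom $\eta$ has the following consequence. If an event has probability $\pi$, then it occurs for at least one of the two values of a given setting with probability at most $\pi/\eta$. Applying this twice, a given test fails for at least one of the four values of two given settings with probability at most $\epsilon/\eta^2$.

Let $D(p,q)$ be the event that flipping $x_q$ changes $a^1_p$, and let $D_i=D(p_i,q_i)$. Suppose the test of $\{p_i,q_i\}$ is passed for all four values of $(x_{p_i},x_{q_i})$. By Lemma 1(2), either $D_i$ occurs for some value of $x_{p_i}$, or $D(q_i,p_i)$ occurs for some value of $x_{q_i}$. Hence
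\beq\label{atleast}
\Pr(D_i)+\Pr\big(D(q_i,p_i)\big)\ge\eta-\epsilon/\eta .
\eeq

Let $\rho$ be the largest probability, over $i\ne j$, that flipping $x_{q_j}$ changes $a_{p_i}$; recall that $p_i<q_j$. Fix $i\neq j$ and consider the four values of $(x_{q_i},x_{q_j})$. Except with probability $2\rho/\eta$, on these four values $a_{p_i}$ depends only on $x_{q_i}$ and $a_{p_j}$ only on $x_{q_j}$. If $D_i$ and $D_j$ also occur, each of $p_i,p_j$ then feeds two different inputs into their common test of round 2. By Lemma 1(2), that test fails for one of the four values. Hence
\beq\label{atmost}
\Pr(D_i\cap D_j)\le2\rho/\eta+\epsilon/\eta^2 .
\eeq

Only now do we use invariance. It gives $\Pr(D(q_i,p_i))=\Pr(D_{-i})$. Let $K$ be the number of the $2k$ events $D_i$ that occur. Summing (\ref{atleast}) over $i>0$ yields $\E K/2k\ge0.49\,\eta$. By (\ref{atmost}) and $\E K^2\ge(\E K)^2$,
\beq
\frac{2\rho}\eta+\frac{\epsilon}{\eta^2}\ge\frac{\E\,K(K-1)}{(2k)^2}\ge0.24\,\eta^2-\frac1{2k}.
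\eeq
Thus $2\rho/\eta\ge(0.24-\frac1{16}-\frac1{32})\eta^2>\eta^2/8$. \done

What about a theory that describes only finite networks? It can be covariant with $R=0$, for instance by using the rest frame of the total momentum \cite{Durr}. But inequalities (\ref{atleast}) and (\ref{atmost}) involve finitely many labs and no symmetry, so they constrain every such theory.

To see how, assume free settings, so that $\eta=\half$, and $R=0$. Take $k$ large and $\epsilon\le1/(8k^2)$. For a finite set $S$ of labs of the above network, keep only the sources that serve $S$, and discard the particles they send elsewhere. Let $d_S(p,q)$ be the probability of $D(p,q)$ in this finite network. Let $S_0$ be any finite set of labs containing all $p_i,q_i$, and let $S$ contain $S_0$ and all $g_iS_0$. From $K\le1+K(K-1)/2$ and (\ref{atmost}) we get $\sum_id_S(p_i,q_i)\le2$. So for some $i$, both $d_S(p_i,q_i)$ and $d_S(p_{-i},q_{-i})$ are at most $2/k$. By covariance the latter equals $d_{g_iS}(q_i,p_i)$. With (\ref{atleast}) this gives
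\beq
d_S(p_i,q_i)\le\frac2k,\qquad d_{g_iS}(p_i,q_i)\ge\half-2\epsilon-\frac2k .
\eeq
Both networks contain $S_0$, so they can be made identical in any prescribed bounded region. Yet the influence within one fixed Bell test is almost absent in the first and substantial in the second.

In summary, any nonzero freedom suffices for the impossibility. A theory that avoids it by describing only finite networks must let arbitrarily remote equipment decide who influences whom, and its influences have no limit as the network grows.

\section{Conclusion}\label{Concl}
Gisin's conclusion holds without any ban on faster-than-light influences. Determinism forces a hidden time order, and under a non-amenable symmetry this order reverses some timelike pairs as often as a coin would, to any accuracy. The quantum probabilities of the same networks are symmetric and depend on no later choice.

The scope of the result should be kept in mind. The symmetric networks are thought experiments with infinitely many labs, and Theorem 1(a) shows that symmetry alone gives no contradiction for finite ones. A determinist may therefore refuse infinite networks and accept the dependence on remote equipment found above. A determinist may also accept influences into the absolute past, deny that choices are free, or give up a covariant probability law for the hidden variables, as with a privileged frame or a foliation that obeys no statistical law \cite{Galvan}. Whoever declines these options is left with true randomness.

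\end{document}
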